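\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\FC}{\operatorname{FC}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\mathbin{\bar\otimes}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
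\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Invariant subfactors of group von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L10; Secondary 20F24, 22D25, 46L36}
\keywords{Invariant subfactors, ISR property, FC-center, characters}

\begin{abstract}
We classify the conjugation invariant subfactors of $L(G)$ for every countable group $G$. If $P$ is such a subfactor and $N$ is the normal subgroup generated by its support, then $L(N)=P\ot L(\FC(N))$, and $P$ is an explicit twisted copy of $L(N/\FC(N))$. Dudko and Jiang showed that $P=L(N)$ when $G$ is ICC and has non-factorizable regular character. We deduce that it suffices for non-trivial normal subgroups of $G$ to have pairwise non-trivial intersections. We also show that the relative commutant of an invariant subfactor always comes from a normal subgroup, and that invariant tensor decompositions of group factors come from direct products.
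\end{abstract}

\maketitle

\section{Introduction}

A countable group $G$ acts on its von Neumann algebra $L(G)$ by conjugation, and each normal subgroup $N$ gives an invariant von Neumann subalgebra $L(N)$. Following Amrutam and Jiang \cite{aj}, one says that $G$ has the \emph{ISR property} if there are no others. After the work in \cite{ab,cd}, this was first established for higher rank lattices \cite{kp}. Further examples include ICC acylindrically hyperbolic groups \cite{cds}, the finitary symmetric group \cite{jz}, approximately finite groups \cite{dj}, Thompson's group $F$ \cite{ad} and mixed identity-free groups \cite{akp,aghj}. For some particular groups without the ISR property, all invariant subalgebras have been listed \cite{adjs,jli,jliu}.

Many of these proofs have two steps: one shows that an invariant subalgebra is a factor, and then one identifies the invariant subfactors. In this paper we carry out the second step for all groups.

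The closest earlier results are the following two. Chifan, Das and Sun \cite[Theorem 3.1]{cds} showed, for ICC groups, that an invariant subfactor is a tensor factor of $L(N)$ for some normal subgroup $N$. Their theorem does not identify the complementary algebra. Dudko and Jiang \cite[Theorem 3.3]{dj} showed that every invariant subfactor comes from a normal subgroup if $G$ is ICC and has \emph{non-factorizable regular character}, that is, if $\delta_e$ is not a product of two characters different from $\delta_e$.

Our main result identifies the complement without any assumption on $G$. We write $\FC(N)$ for the subgroup of elements of $N$ with finite conjugacy class in $N$.

\begin{thma}[Theorems \ref{thm: main} and \ref{thm: classification}]\label{thmA}
Let $G$ be a countable group and $P\subseteq L(G)$ a $G$-invariant subfactor. Let $N\lhd G$ be the smallest subgroup with $P\subseteq L(N)$, and let $F=\FC(N)$. Then
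\[L(N)=P\ot L(F).\]
Moreover, $N/F$ is ICC, and there is a homomorphism $\beta\colon N\to\cU(L(F))$, extending $f\mapsto u_f$ and $G$-equivariant up to scalars, such that
\[P=\{u_g\beta(g)^*:g\in N\}''\cong L(N/F).\]
Conversely, any such data $(N,F,\beta)$ define a $G$-invariant subfactor.
\end{thma}

The twist $\beta$ cannot be omitted, even for finitely generated torsion-free solvable ICC groups (Example \ref{ex: exotic}). However, it leaves a trace in the normal subgroup structure of $G$.

\begin{thma}[Theorem \ref{thm: rigidity}]\label{thmB}
Let $G$ be a countable group in which every non-trivial normal FC-subgroup intersects every non-trivial normal subgroup non-trivially. Then every $G$-invariant subfactor of $L(G)$ comes from a normal subgroup.
\end{thma}

If two non-trivial normal subgroups intersect trivially, their indicator functions factorize $\delta_e$ \cite[Proposition 3.2(2)]{dj}. So Theorem \ref{thmB} replaces the character hypothesis of Dudko and Jiang by the absence of this evident obstruction, and it needs no ICC assumption. It applies, for instance, to $\Z\wr\Z$, whose regular character does factorize (Example \ref{ex: wreath}). Combined with \cite[Theorem A]{aho} in the same way as in \cite{dj}, it also covers the second assertion of \cite[Theorem 3.3]{dj}.

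Two further consequences hold for all groups.

\begin{thma}[Theorem \ref{thm: commutant}]\label{thmC}
Let $G$ be a countable group. The relative commutant in $L(G)$ of a $G$-invariant subfactor comes from a normal subgroup. If $L(G)=P_1\ot P_2$ for $G$-invariant subfactors $P_1,P_2$, then $G=G_1\times G_2$ with $P_i=L(G_i)$.
\end{thma}

Let us describe the proof. As in \cite{cds,dj}, we write $u_g=a_gb_g$ with $a_g\in P$ and $b_g\in P'\cap L(N)$. The task is to show that the character $g\mapsto|\tau(a_g)|^2$ takes only the values $0$ and $1$. We first prove this on conjugacy classes which are virtually central at infinity, by cutting the formal class sum into finite pieces that commute with $P$. An index estimate then lets us write any $a_g$ of non-zero trace as a limit of products of unitaries supported on such classes. This yields a grading of $P'\cap L(N)$, from which the theorem follows.

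Section \ref{sec: prelim} collects preliminaries. The tensor decomposition is proved in Section \ref{sec: structure}. Section \ref{sec: consequences} contains the classification, its consequences and examples. Section \ref{sec: questions} records what remains open.

\section{Preliminaries}\label{sec: prelim}

\subsection{Group von Neumann algebras and FC-groups}
Groups are countable and discrete, subalgebras are unital, and the trivial group counts as ICC. We put $[s,t]=sts^{-1}t^{-1}$. Let $u_g$ be the canonical unitaries and $\tau$ the canonical trace of $L(G)$. We write
\[\sigma_s=\Ad u_s,\qquad \langle x,y\rangle=\tau(y^*x),\qquad \hat x(g)=\tau(xu_g^*),\]
and $\supp(x)=\{g:\hat x(g)\neq0\}$. The trace preserving conditional expectation onto a subalgebra $B$ is $E_B$, and we abbreviate $E_{L(D)}$ to $E_D$ for a subgroup $D$.

If $|\hat x|$ is invariant under conjugation by a subgroup $H$, then each element of $\supp(x)$ has finitely many $H$-conjugates, because $\hat x\in\ell^2(G)$. In particular, an element of $L(H)$ with finite $H$-orbit lies in $L(\FC(H))$. We use this without further mention.

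A group $H$ is an \emph{FC-group} if $H=\FC(H)$. We need two classical facts \cite[\S14.5]{rob}. By Dietzmann's lemma, a finite conjugation invariant set of torsion elements generates a finite subgroup. By a theorem of B. H. Neumann, the torsion elements of an FC-group form a subgroup with torsion-free abelian quotient.

\subsection{The splitting attached to an invariant subfactor}
Until the end of Section \ref{sec: structure}, we fix a $G$-invariant subfactor $P\subseteq L(G)$. The union of the supports of the elements of $P$ is the symmetric, conjugation invariant set $S_P=\{g:E_P(u_g)\neq0\}$. Put
\[N=\langle S_P\rangle,\qquad F=\FC(N),\qquad Q=P'\cap L(N).\]
The next lemma is essentially contained in the proofs of \cite[Theorem 3.1]{cds} and \cite[Theorem 3.3]{dj}.

\begin{lemma}\label{lem: splitting}
We have $L(N)=P\ot Q$, with the product trace. For each $g\in N$ there are $a_g\in\cU(P)$ and $b_g\in\cU(Q)$, unique up to scalars, with $u_g=a_gb_g$. Moreover,
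\begin{equation}\label{eq: expectations}
E_P(u_g)=\tau(b_g)a_g,\qquad E_Q(u_g)=\tau(a_g)b_g.
\end{equation}
\end{lemma}
\begin{proof}
For $g\in S_P$, the element $y=E_P(u_g)$ satisfies $yx=\sigma_g(x)y$ for all $x\in P$. So $y^*y$ is a scalar, $y$ is a multiple of a unitary $a_g\in P$, and $a_g^*u_g\in Q$. The elements $g$ with $u_g\in\cU(P)\cU(Q)$ form a group, which is therefore $N$. Uniqueness follows from $P\cap Q=\C$. Since $E_P(Q)\subseteq\cZ(P)=\C$, we have $\tau(xy)=\tau(x)\tau(y)$ for $x\in P$ and $y\in Q$. This gives the remaining assertions.
\end{proof}

By uniqueness, $a_{gh}\in\T a_ga_h$ and $\sigma_s(a_g)\in\T a_{sgs^{-1}}$ for $g,h\in N$ and $s\in G$, and likewise for $b$. For $g\in N$, the automorphism $\sigma_g$ equals $\Ad a_g$ on $P$ and $\Ad b_g$ on $Q$. By \eqref{eq: expectations}, $S_P=\{g\in N:\tau(b_g)\neq0\}$. We also put
\[S_Q=\{g\in N:\tau(a_g)\neq0\},\qquad U=\{g\in N:u_g\in Q\}.\]
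Thus $S_Q$ is the union of the supports of the elements of $Q$. The set $U$ is a normal subgroup, and $g\in U$ if and only if $|\tau(a_g)|=1$.

\begin{lemma}\label{lem: norm}
Let $O\subseteq N$ be a finite set, each of whose elements has finitely many $\langle O\rangle$-conjugates. If $\sum_{k\in O}u_k\in Q$, then $O\subseteq U$.
\end{lemma}
\begin{proof}
The center of $\langle O\rangle$ has finite index, so this group is amenable and its regular representation has almost invariant vectors. Hence, by \eqref{eq: expectations},
\[|O|=\Big\|\sum_{k\in O}u_k\Big\|=\Big\|\sum_{k\in O}\tau(a_k)b_k\Big\|\leq\sum_{k\in O}|\tau(a_k)|.\qedhere\]
\end{proof}

\begin{proposition}\label{prop: FC}
The following hold.
\begin{enumerate}
\item $F\subseteq U$, and $\cZ(Q)=\cZ(L(N))\subseteq L(F)$.
\item Every element of $P$ with finite $N$-orbit is a scalar.
\item Every $g\in N$ has finitely many $U$-conjugates. There is a finite subgroup $W\subseteq F$, normal in $N$, containing $[g,f]$ for all $f\in F$.
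\end{enumerate}
\end{proposition}
\begin{proof}
(1) The sum over a finite conjugacy class of $N$ is central, so it lies in $Q$ and Lemma \ref{lem: norm} applies. The equality of the centers follows from $L(N)=P\ot Q$.

(2) Such an element lies in $P\cap L(F)\subseteq P\cap Q=\C$.

(3) If $g\in S_P$, then $E_P(u_g)$ is fixed by $U$ and has $g$ in its support. So $g$ has finitely many $U$-conjugates, and this property passes to the group $N$ generated by $S_P$.

Now let $g\in N$. By (1), the set $\{[g,f]:f\in F\}$ is finite and $g$ centralizes a finite index subgroup of $F$. Hence $g$ acts trivially on the torsion-free abelian quotient of $F$, and each $[g,f]$ has finite order. Apply Dietzmann's lemma to the $N$-conjugates of these commutators.
\end{proof}

\subsection{Limits of inner automorphisms}
Weak limits of group elements are a standard tool for the infinite symmetric group (see, e.g., \cite{ok}), and were applied to invariant subalgebras in \cite{ad}. For an ultrafilter $\omega$ on $N$, let
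\[\sigma_\omega(x)=\lim_{s\to\omega}\sigma_s(x),\qquad x\in L(N),\]
the limit being taken in the weak operator topology. This is a trace preserving unital completely positive map. Viewed as operators on $\ell^2(N)$, these maps make up the weak closure $\cS$ of $\sigma(N)$. So $\cS$ is compact and closed under products and adjoints.

If $sgs^{-1}$ equals a fixed element $g'$ for $\omega$-almost all $s$, then $\sigma_\omega(u_g)=u_{g'}$. Otherwise $\sigma_\omega(u_g)=0$. Hence, for $\theta\in\cS$, the set
\[D_\theta=\{g\in N:\theta(u_g)\neq0\}\]
is a subgroup, $\theta$ is a $*$-homomorphism on $L(D_\theta)$, and $E_{D_\theta}=\theta^*\theta\in\cS$. Put $\cD=\{D_\theta:\theta\in\cS\}$. This family is invariant under conjugation by $N$.

\begin{lemma}\label{lem: limits}
Every $\theta\in\cS$ preserves $P$ and $Q$, and $\theta(xy)=\theta(x)\theta(y)$ for $x\in P$, $y\in Q$. If $D\in\cD$, then the unitaries $a_d$, $d\in D$, lie in $P\cap L(D)$ and span a $\|\cdot\|_2$-dense subspace of it.
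\end{lemma}
\begin{proof}
The algebras $P$ and $Q$ are invariant and weakly closed. For $x,x'\in P$ and $y,y'\in Q$ we have $\langle\sigma_s(xy),x'y'\rangle=\langle\sigma_s(x),x'\rangle\langle\sigma_s(y),y'\rangle$, and passing to the limit gives the product formula. For $\theta=E_D$ and $d\in D$, it yields $1=\|E_D(a_d)\|_2\|E_D(b_d)\|_2$, so $a_d\in L(D)$. For density, apply $E_P$ to the Fourier expansion of an element of $P\cap L(D)$.
\end{proof}

We will also use that unitaries converging weakly to a unitary converge in $\|\cdot\|_2$.

\section{The structure of invariant subfactors}\label{sec: structure}

This section is devoted to the following theorem. Its proof comes in Subsection \ref{subsec: proof}, after three preparatory steps.

\begin{theorem}\label{thm: main}
We have $Q=L(F)$. Thus $L(N)=P\ot L(\FC(N))$.
\end{theorem}

\subsection{An index estimate}
We write $\Phi\succeq\Psi$ if $\Phi-\Psi$ is completely positive, and $\Ad v$ for the map $x\mapsto vxv^*$. The next proof uses bases in the sense of Pimsner and Popa \cite{pp}. The point is that here a basis can be made of multiples of unitaries.

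\begin{lemma}\label{lem: PP}
Let $D\in\cD$ and $\theta\in\cS$ with $D_\theta\subseteq D$, and let $v\in P$. If $\theta\succeq\Ad v$ on $P$, then $E_D\succeq\|v\|_2^2\,\id$ on $P$. The same holds with $Q$ in place of $P$.
\end{lemma}
\begin{proof}
We may assume $v\neq0$. Let $(g_j)$ represent $N/D$, and put $x_j=\|E_D(b_{g_j})\|_2\,a_{g_j}$. For $x\in P$, Lemma \ref{lem: limits} gives
\[x=\sum_ju_{g_j}E_D(u_{g_j}^*x)=\sum_ja_{g_j}E_D(a_{g_j}^*x)\,b_{g_j}E_D(b_{g_j}^*)\]
in $\|\cdot\|_2$. Applying $E_P$, we get $x=\sum_jx_jE_D(x_j^*x)$. So $\sum_jx_je_Dx_j^*=1$ on $L^2(P)$, where $e_D$ is the projection given by $E_D$. Therefore every finite submatrix of $[E_D(x_i^*x_j)]_{i,j}$ has norm at most $1$.

Since $\theta=\theta E_D$, we obtain $[vx_i^*x_jv^*]\leq[\theta(x_i^*x_j)]\leq1$. Equivalently, $\sum_jx_jv^*vx_j^*\leq1$. Taking traces gives
\[c:=\sum_j\|x_j\|_2^2\leq\|v\|_2^{-2}.\]
Note that $\sum_jx_jx_j^*=c1$. For $X\in M_n(P)$, with $x_j$ and $E_D$ acting entrywise, the expansion $X=\sum_jx_jE_D(x_j^*X)$ and the Cauchy--Schwarz inequality give
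\[X^*X\leq c\sum_jE_D(X^*x_j)E_D(x_j^*X)=c\,E_D(X^*X).\]
This is the assertion for $P$. The argument is symmetric in $P$ and $Q$.
\end{proof}

Let $\Theta\subseteq\cS$ be the union of the weak closures of the sets $\sigma(C_1\cdots C_m)$, where $m\geq1$ and $C_1,\dots,C_m$ are conjugacy classes of $N$ contained in $S_Q$. Then $\Theta$ is closed under products and adjoints.

\begin{proposition}\label{prop: index}
For every $\theta\in\Theta$, the subgroup $D_\theta$ has finite index in $N$.
\end{proposition}
\begin{proof}
Put $D=D_\theta$. Write $\theta=\lim\sigma_{k_1\cdots k_m}$ along an ultrafilter on $C_1\times\dots\times C_m$. Along the same ultrafilter, take the weak limits $\theta_j=\lim\sigma_{k_j}$ and $v_j=\lim a_{k_j}$. The function $|\tau(a_k)|$ is a non-zero constant on $C_j$, so $v_j\neq0$. On $P$ we have
\[\theta_j-\Ad v_j=\lim\Ad(a_{k_j}-v_j)\succeq0.\]
By Lemma \ref{lem: PP}, $\theta_j^*\theta_j\succeq\|v_j\|_2^2\,\id$ on $P$. Put $\rho=\theta_1\cdots\theta_m$ and $\lambda=\prod_j\|v_j\|_2^2$. By induction, $\rho^*\rho\succeq\lambda\,\id$ on $P$. If $\rho(u_g)\neq0$, then $\theta(u_g)=\rho(u_g)$, so $D_\rho\subseteq D$. Lemma \ref{lem: PP}, applied to $\rho^*\rho$ and $v=\lambda^{1/2}1$, shows that $E_D\succeq\lambda\,\id$ on $P$.

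Since $S_P$ generates $N$, the set $C_1\cdots C_m$ is also contained in a finite product of conjugacy classes lying in $S_P$. The same argument, with $b$ in place of $a$, gives $\lambda'>0$ such that $E_D\succeq\lambda'\,\id$ on $Q$.

By Lemma \ref{lem: limits}, $E_D=E_D|_P\otimes E_D|_Q\succeq\lambda\lambda'\,\id$ on $L(N)$. If $g_1,\dots,g_n$ lie in distinct left cosets of $D$, then the positive matrix $[u_{g_i}^*u_{g_j}]$ has norm $n$, and $E_D$ maps it to the identity. Hence $n\leq(\lambda\lambda')^{-1}$.
\end{proof}

\subsection{Thin elements}
For $g\in N$ and an ultrafilter $\omega$ on $N$, let $C_\omega(g)$ be the subgroup of those $d\in N$ which commute with $sgs^{-1}$ for $\omega$-almost all $s$.

\begin{definition}
An element $g\in N$ is \emph{thin} if $[N:C_\omega(g)]<\infty$ for every $\omega$ with $\sigma_\omega(u_g)=0$.
\end{definition}

A transposition in the finitary symmetric group is a typical example.

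\begin{proposition}\label{prop: thin}
Every thin element of $S_Q$ belongs to $U$.
\end{proposition}
\begin{proof}
Suppose that $h\in S_Q\setminus U$ is thin. Then $\lambda=|\tau(a_h)|$ lies in $(0,1)$, and the conjugacy class $C$ of $h$ in $N$ is infinite by Proposition \ref{prop: FC}(1). Write $s\cdot k=sks^{-1}$. Rescale so that $\tau(a_k)=\lambda$ for all $k\in C$. Then $\sigma_s(a_k)=a_{s\cdot k}$ and $\sigma_s(b_k)=b_{s\cdot k}$.

Every non-principal ultrafilter $\kappa$ on $C$ lifts to $N$ under $s\mapsto s\cdot h$. So thinness says that
\[N_\kappa=\{s\in N:s\cdot k=k\text{ for $\kappa$-almost all }k\}\]
has finite index in $N$. The weak limit $\lim_\kappa a_k$ is fixed by $N_\kappa$, hence is a scalar by Proposition \ref{prop: FC}(2). Thus
\begin{equation}\label{eq: weak}
a_k\to\lambda1\quad\text{weakly as }k\to\infty\text{ in }C.
\end{equation}

\smallskip\noindent
\textbf{Step 1: finitely generated subgroups have finite orbits on $C$.}
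Suppose a finitely generated $H\leq N$ has an infinite orbit, and let $\kappa$ be a non-principal ultrafilter on that orbit. The subgroup $H\cap N_\kappa$ has finite index in $H$, so it is finitely generated. It therefore fixes a point of the orbit, which is absurd.

\smallskip\noindent
\textbf{Step 2: a partition of $C$ into finite blocks.}
Join distinct $k,k'\in C$ by an edge if
\[|\langle a_k,a_{k'}\rangle-\lambda^2|\geq\tfrac12\min(\lambda^2,1-\lambda^2).\]
This graph is $N$-invariant, and it is locally finite by \eqref{eq: weak}. Call its connected components \emph{blocks}. For each neighbor of $h$, choose an element of $N$ carrying $h$ to it. The orbit of $h$ under the group generated by these elements is closed under taking neighbors, and it is finite by Step 1. So the blocks are finite, and they are permuted transitively by $N$.

If $k,k'$ lie in different blocks, then $\langle a_k,a_{k'}\rangle\neq0$, while $\langle u_k,u_{k'}\rangle=0$. Hence
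\begin{equation}\label{eq: orth}
\langle b_k,b_{k'}\rangle=0\quad\text{for $k,k'$ in different blocks.}
\end{equation}

\smallskip\noindent
\textbf{Step 3: each $s\in N$ preserves all but finitely many blocks.}
It suffices to treat $s\in S_P$. Let $\kappa$ be a non-principal ultrafilter on $C$, and let $\theta=\lim_\kappa\sigma_k$. We have
\[\lim_\kappa\langle a_{s\cdot k},a_k\rangle=\lim_\kappa\tau(a_k^*a_sa_ka_s^*)=\langle a_s,\theta(a_s)\rangle.\]
If $s\in D_\theta$, then $\theta(a_s)$ is unitary, so $\|a_ka_s-\theta(a_s)a_k\|_2\to0$ along $\kappa$. By \eqref{eq: weak}, this forces $\theta(a_s)=a_s$. If $s\notin D_\theta$, then $\theta(a_s)\theta(b_s)=0$. Since $\tau(\theta(b_s))=\tau(b_s)\neq0$, this forces $\theta(a_s)=0$.

So the limit above is $1$ or $0$. In both cases $s\cdot k$ is equal or adjacent to $k$ for $\kappa$-almost all $k$. As $\kappa$ was arbitrary, this holds for all but finitely many $k$.

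\smallskip\noindent
\textbf{Step 4: block sums commute with $P$.}
For a block $O$, put $\zeta_O=\sum_{k\in O}u_k$. Fix $s\in N$ and let
\[y_O=a_s\zeta_O-\zeta_Oa_s=\sum_{k\in O}(a_{s\cdot k}-a_k)\,b_k\,a_s.\]
The $\zeta_O$ are uniformly bounded, and by Step 3 each $u_g$, $g\in N$, commutes with all but finitely many of them. Approximating $a_s$ by finite Fourier sums, we see that $\|y_O\|_2\to0$ as $O\to\infty$.

Fix a block $O_0$. If $s\cdot O=O$, then by conjugating $O$ to $O_0$ we find that $\|y_O\|_2$ is one of the finitely many numbers
\[\Big\|\sum_{k\in O_0}(a_{\pi(k)}-a_k)b_k\Big\|_2,\qquad\pi\in\operatorname{Sym}(O_0).\]
Therefore $y_O=0$ for all but finitely many $O$.

Let $y=\sum_Oy_O$ and let $g\in N$. By Step 3, there is a finite $g$-invariant family of blocks containing every $O$ with $y_O\neq0$. The sum $\zeta$ of the corresponding $\zeta_O$ commutes with $u_g$, so
\[\hat y(g)=\tau(a_s\zeta u_g^*)-\tau(\zeta a_su_g^*)=0.\]
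Thus $y=0$. The $y_O$ are pairwise orthogonal by \eqref{eq: orth}, so all of them vanish. Since the $a_s$ generate $P$, every $\zeta_O$ lies in $Q$.

\smallskip
By Step 1, Lemma \ref{lem: norm} applies to the block of $h$. It gives $h\in U$, a contradiction.
\end{proof}

\begin{corollary}\label{cor: thin}
If $t\in N$ is thin, then $b_t\in L(U)$.
\end{corollary}
\begin{proof}
Let $h\in\supp(b_t)\subseteq S_Q$. It suffices to show that $h$ is thin. The centralizer $C_N(t)$ fixes $b_t$ up to scalars, so $m=[C_N(t):C_N(t)\cap C_N(h)]$ is finite.

Let $\sigma_\omega(u_h)=0$. Then $\omega$ contains no left coset of $C_N(h)$, hence no left coset of $C_N(t)$. So $\sigma_\omega(u_t)=0$, and $C_\omega(t)$ has finite index. Given $d_0,\dots,d_m\in C_\omega(t)$, the elements $s^{-1}d_is$ lie in $C_N(t)$ for $\omega$-almost all $s$. By the pigeonhole principle, $d_i^{-1}d_j\in C_\omega(h)$ for some $i\neq j$. Hence $C_\omega(h)$ has finite index too.
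\end{proof}

\subsection{Factorizing unitaries of non-zero trace}
Let $\cV$ be the set of $w\in\cU(P)$ for which there is $\theta\in\Theta$ with
\[\theta(x)=wxw^*\quad\text{for all }x\in P\cap L(D_\theta).\]
Since $\Theta$ is closed under products and adjoints, $\cV$ is a group. It contains $\T$ and all $a_h$ with $h\in S_Q$.

\begin{lemma}\label{lem: V}
Let $w\in\cV$, let $\omega$ be an ultrafilter on $N$, and put $v=\sigma_\omega(w)$. Then $v$ is a scalar multiple of an element of $\cV$. Moreover, there is a finite index subgroup $D\leq N$ such that
\[\lim_{s\to\omega}\big\|\sigma_d(v^*\sigma_s(w))-v^*\sigma_s(w)\big\|_2=0\quad\text{for all }d\in D.\]
\end{lemma}
\begin{proof}
Let $\theta\in\Theta$ correspond to $w$. The compact sets defining $\Theta$ are conjugation invariant, so $\theta'=\lim_{s\to\omega}\sigma_s\theta\sigma_s^{-1}$ lies in $\Theta$. By Proposition \ref{prop: index}, $D=D_{\theta'}$ has finite index.

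Let $d\in D$. For $\omega$-almost all $s$ we have $d\in sD_\theta s^{-1}$. For these $s$, Lemma \ref{lem: limits} gives $\sigma_s^{-1}(a_d)\in P\cap L(D_\theta)$, and so
\[\sigma_s\theta\sigma_s^{-1}(a_d)=\sigma_s(w)a_d\sigma_s(w)^*.\]
These unitaries converge weakly to the unitary $\theta'(a_d)$. Hence
\[\lim_{s\to\omega}\|\sigma_s(w)a_d-\theta'(a_d)\sigma_s(w)\|_2=0,\qquad va_d=\theta'(a_d)v.\]
Since $\sigma_d=\Ad a_d$ on $P$, these two relations give the asserted limit. The second one also shows that $v^*v$ is fixed by $D$, so it is a scalar by Proposition \ref{prop: FC}(2). If $v\neq0$, then $v/\|v\|$ is a unitary, and it implements $\theta'$ on $P\cap L(D)$ by Lemma \ref{lem: limits}.
\end{proof}

Let $\cA_\omega$ be the set of $x\in P$ such that $\lim_{s\to\omega}\|\sigma_{ds}(x)-\sigma_s(x)\|_2=0$ for all $d$ in some finite index subgroup of $N$. It is a unital $*$-algebra, and $\sigma_\omega(x)=\tau(x)1$ on it by Proposition \ref{prop: FC}(2). Put $\cV_+=\{w\in\cV:\tau(w)>0\}$. By Lemma \ref{lem: V},
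\begin{equation}\label{eq: criterion}
w\in\cA_\omega\iff\sigma_\omega(w)\in\C1\qquad(w\in\cV_+).
\end{equation}

The following factorization is in the spirit of the analysis of factorizable vectors by Araki and Woods \cite{aw}.

\begin{proposition}\label{prop: factorization}
Every $w\in\cV_+$ is a $\|\cdot\|_2$-limit of finite products of unitaries whose supports consist of thin elements.
\end{proposition}
\begin{proof}
Since $N$ is countable, we can choose $D_1,D_2,\ldots\in\cD$ so that any two elements of $N$ separated by a member of $\cD$ are separated by some $D_j$. The \emph{type} of $g\in N$ is the point $(1_{D_j}(g))_j$ of $\Omega=\{0,1\}^{\mathbb N}$. Choose ultrafilters $\omega_j$ with $\sigma_{\omega_j}=E_{D_j}$, and put
\[B_j^1=P\cap L(D_j),\qquad B_j^0=\cA_{\omega_j}.\]
Since $E_{D_j}$ is scalar valued on $B_j^0$,
\begin{equation}\label{eq: independence}
\tau(xy)=\tau(x)\tau(y)\qquad(x\in B_j^1,\ y\in B_j^0).
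\end{equation}

\smallskip\noindent
\textbf{Step 1: a binary tree of factors.}
Let $y\in\cV_+$ and $j\geq1$. By Lemma \ref{lem: V}, $E_{D_j}(y)=cy'$ with $c>0$ and $y'\in\cV_+\cap B_j^1$. The unitary $y''=(y')^*y$ satisfies $E_{D_j}(y'')=c1$, so $y''\in\cV_+\cap B_j^0$ by \eqref{eq: criterion}. We have $y=y'y''$ and $\tau(y)=\tau(y')\tau(y'')$. If $y$ lies in some $B_i^\varepsilon$, then so does $y'$, by \eqref{eq: criterion} and because $E_{D_i}$ commutes with $E_{D_j}$. Hence so does $y''$.

Starting from $w_\varnothing=w$, we thus obtain $w_\gamma\in\cV_+$ for all finite binary words $\gamma$, with
\[w_\gamma=w_{\gamma1}w_{\gamma0},\qquad w_\gamma\in B_j^{\gamma_j}\quad(1\leq j\leq|\gamma|).\]
Let $[\gamma]\subseteq\Omega$ be the cylinder of $\gamma$. Then $w_\gamma-\tau(w_\gamma)$ is supported on elements whose type lies in $[\gamma]$. The formula $\mu([\gamma])=-\log\tau(w_\gamma)$ is additive, so it defines a finite Borel measure $\mu$ on $\Omega$.

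Write a clopen set $A\subseteq\Omega$ as a union of cylinders $[\gamma]$ of equal length. Let $w_A$ be the product of the corresponding $w_\gamma$ in lexicographic order, with $1$ before $0$. It does not depend on the chosen length. We claim that
\begin{equation}\label{eq: inner}
\langle w_A,w_{A'}\rangle=e^{-\mu(A\setminus A')}\quad\text{for clopen sets }A'\subseteq A.
\end{equation}
Indeed, grouping words by their first letter gives $w_A=xy$ and $w_{A'}=x'y'$, where $x,x'\in B_1^1$ and $y,y'\in B_1^0$. By \eqref{eq: independence}, $\langle w_A,w_{A'}\rangle=\langle x,x'\rangle\langle y,y'\rangle$. Repeat this in each factor with the second letter, and so on. In the end a word $\gamma$ contributes $\tau(w_\gamma)$ if $[\gamma]\subseteq A\setminus A'$, and $1$ otherwise.

\smallskip\noindent
\textbf{Step 2: the measure $\mu$ is atomic.}
Let $\nu$ be the image of the probability measure $|\hat w|^2$ on $N$ under the type map. Fix $\gamma$ and put $c=\tau(w_\gamma)$. By \eqref{eq: inner},
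\[\langle w,w_\gamma-c\rangle=\tau(w)(1-c^2)/c,\qquad\|w_\gamma-c\|_2^2=1-c^2.\]
In view of the support of $w_\gamma-c$, the Cauchy--Schwarz inequality gives
\[\nu([\gamma])\geq\tau(w)^2(c^{-2}-1)\geq2\tau(w)^2\mu([\gamma]).\]
So $\mu$ is dominated by a multiple of the atomic measure $\nu$.

For $\xi\in\Omega$, let $\xi|m$ be its prefix of length $m$. By \eqref{eq: inner}, the unitaries $w_{\xi|m}$ converge in $\|\cdot\|_2$ to a unitary $w_\xi$ with $\tau(w_\xi)=e^{-\mu(\{\xi\})}>0$. All non-trivial elements of $\supp(w_\xi)$ have type $\xi$. For a finite set $X\subseteq\Omega$, \eqref{eq: inner} also gives
\[\Big\langle w,\prod_{\xi\in X}w_\xi\Big\rangle=e^{-\mu(\Omega\setminus X)},\]
where the product is ordered as before. As $\mu$ is atomic, these products approximate $w$ in $\|\cdot\|_2$.

\smallskip\noindent
\textbf{Step 3: every $g\in\supp(w_\xi)$ is thin.}
Put $c=\tau(w_\xi)$ and $\eta=|\hat w_\xi(g)|$, and suppose $\sigma_\omega(u_g)=0$. Then $g$ has type $\xi$, and by the choice of the $D_j$ no element of this type lies in $D_{\sigma_\omega}$. Hence $\sigma_\omega(w_\xi)=c1$.

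Choose $y=w_{\xi|m}\in\cV$ with $\delta=\|y-w_\xi\|_2<c\eta/8$, and put $v=\sigma_\omega(y)$. Then $\|v-c\|_2\leq\delta$, so $\|v^*\sigma_s(y)-c\,\sigma_s(w_\xi)\|_2\leq2\delta$ for all $s$. By Lemma \ref{lem: V}, there is a finite index subgroup $D$ with
\[\lim_{s\to\omega}\|\sigma_{ds}(w_\xi)-\sigma_s(w_\xi)\|_2\leq4\delta/c<\eta/2\qquad(d\in D).\]
Let $d_1,\dots,d_n\in D$ lie in distinct left cosets of $C_\omega(g)$. For $\omega$-almost all $s$, the elements $d_isg(d_is)^{-1}$ are distinct, and the unitary $\sigma_s(w_\xi)$ has a Fourier coefficient of modulus at least $\eta/2$ at each of them. So $n\leq4/\eta^2$, and $C_\omega(g)$ has finite index.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}\label{subsec: proof}
Consider the normal subgroups
\[J=\langle S_Q\rangle,\qquad K=\{g\in J:b_g\in L(U)\}\]
of $N$. We have $F\subseteq U\subseteq K$ and $Q\subseteq L(J)$. For $h\in J$ it follows that $a_h=u_hb_h^*\in L(J)$. So $L(J)=P_J\ot Q$, where $P_J=\{a_h:h\in J\}''$.

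\smallskip\noindent
\textbf{Step 1: $Q$ is graded by $J/K$.}
By Corollary \ref{cor: thin}, the subgroup $\{g\in N:b_g\in L(U)\}$ contains all thin elements. By Proposition \ref{prop: factorization}, it contains $\supp(a_h)$ for every $h\in S_Q$. Therefore $P_J\subseteq L(K)$, and
\begin{equation}\label{eq: graded}
\supp(b_h)\subseteq hK\qquad(h\in J).
\end{equation}
These $b_h$ span a dense subspace of $Q$, so $E_K(Q)\subseteq Q$. By \eqref{eq: expectations}, $E_Q(L(K))\subseteq L(U)$. This gives
\begin{equation}\label{eq: KU}
Q\cap L(K)=L(U),\qquad S_Q\cap K=U.
\end{equation}

Next, $\cZ(L(J))=\cZ(P_J)\ot\cZ(Q)\subseteq L(K)$ by Proposition \ref{prop: FC}(1). Considering class sums, we get $\FC(J)\subseteq K$. If $g\in\FC(J)\cap U$, then its class sum in $J$ lies in $\cZ(Q)$, so $g\in F$. Together with \eqref{eq: KU}, this shows
\begin{equation}\label{eq: FCJ}
Q\cap L(\FC(J))\subseteq L(F).
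\end{equation}

Now fix $h\in S_Q$. We show that $h\in U$. Take $W$ for $h$ as in Proposition \ref{prop: FC}(3), and let $q=|W|^{-1}\sum_{f\in W}u_f$. This is a projection in $L(F)$ which is central in $L(N)$, and $\sigma_h$ is the identity on $L(F)q$. Put
\[S=\{t\in N:\tau(b_tq)\neq0\}.\]

\smallskip\noindent
\textbf{Step 2: $[t,h]\in K$ for all $t\in S$.}
Let $c=E_K(b_t)\in Q$. Then $\tau(cq)=\tau(b_tq)$, so $cq\neq0$. For $s\in J$, consider the unitary operator
\[T_s(y)=\sigma_t(b_s)\,y\,b_s^*=b_tb_sb_t^*\,y\,b_s^*\]
on $\ell^2(J)$. It fixes $b_t$, and by \eqref{eq: graded} it maps $\ell^2(K)$ onto $\ell^2([t,s]K)$. So the component of $b_t$ on the coset $[t,s]K$ is $T_s(c)$, which has norm $\|c\|_2>0$. There can be only finitely many such cosets. Hence $J_0=\{s\in J:[t,s]\in K\}$ is a finite index subgroup of $J$.

For $s\in J_0$ we have $T_s(c)=c$, which says that $\sigma_s$ fixes $b_t^*c\in Q$. By \eqref{eq: FCJ}, $b_t^*c\in L(F)$. Therefore $\sigma_h$ fixes $b_t^*cq$, that is, $T_h(cq)=cq$. So the non-zero vector $cq$ is supported both in $K$ and in $[t,h]K$. Thus $[t,h]\in K$.

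\smallskip\noindent
\textbf{Step 3: conclusion.}
Let $H=\langle S\rangle$. By Step 2, all $H$-conjugates of $h$ lie in $hK$. By \eqref{eq: KU}, any two of the unitaries $\sigma_t(a_h)$, $t\in H$, are therefore proportional or orthogonal. They all have the same non-zero trace, so proportional ones are equal. Bessel's inequality for the vector $1$ now shows that the $H$-orbit of $a_h$ is finite.

We have $W\subseteq S$. For $x\in P$, the Fourier coefficient of $xq$ at $g\in N$ is $\tau(xa_g^*)\tau(qb_g^*)$, so $Pq\subseteq L(H)q$. Thus $Pq\cong P$ is an $H/W$-invariant subfactor of $L(H)q\cong L(H/W)$. Proposition \ref{prop: FC}(2), applied to this subfactor, shows that $a_hq\in\C q$. So $a_h$ is a scalar and $h\in U$.

We have proved that $S_Q=U$. Hence $J=U$ and $Q=L(U)$. By Proposition \ref{prop: FC}(3), $U$ is an FC-group, so \eqref{eq: FCJ} gives $Q\subseteq L(F)$. The reverse inclusion is Proposition \ref{prop: FC}(1). \qed

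\section{Classification and consequences}\label{sec: consequences}

\subsection{The list of invariant subfactors}

\begin{definition}
A \emph{twisting datum} for $G$ is a triple $(N,F,\beta)$, where $F\subseteq N$ are normal subgroups of $G$ with $F=\FC(N)$ and $N/F$ ICC, and $\beta\colon N\to\cU(L(F))$ is a homomorphism such that
\[\beta(f)=u_f,\qquad\sigma_s(\beta(g))\in\T\beta(sgs^{-1})\qquad(f\in F,\ g\in N,\ s\in G).\]
We put $P_\beta=\{u_g\beta(g)^*:g\in N\}''$.
\end{definition}

\begin{theorem}\label{thm: classification}
The $G$-invariant subfactors of $L(G)$ are exactly the algebras $P_\beta$. For a given subfactor, one can take for $N$ the subgroup generated by its support. We have $P_\beta\cong L(N/F)$, and $P_\beta$ comes from a subgroup if and only if $\beta(N)\subseteq\T\{u_f:f\in F\}$.
\end{theorem}
\begin{proof}
Let $(N,F,\beta)$ be a twisting datum. Since $\beta(g)u_f\beta(g)^*=u_{gfg^{-1}}$, the unitary $a_g=u_g\beta(g)^*$ commutes with $L(F)$. So $g\mapsto a_g$ is a representation of $N/F$, and $E_F(a_g)=0$ for $g\notin F$. Hence $P_\beta\cong L(N/F)$ is a factor and $P_\beta\cap L(F)=\C$. It is $G$-invariant by the equivariance of $\beta$.

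If each $\beta(g)$ has one-point support, then $P_\beta$ is generated by group elements. If some $\beta(g)$ has two points in its support, then any subgroup containing $\supp(a_g)$ meets $F$ non-trivially. In that case $P_\beta$ does not come from a subgroup.

Now let $P$ be an invariant subfactor, with the notation of Section \ref{sec: prelim}. By Theorem \ref{thm: main}, all $b_g$ lie in $L(F)$. It remains to normalize them.

Let $X\subseteq N$ be finite. By Proposition \ref{prop: FC}(3), there is a finite subgroup $W\subseteq F$, normal in $N$, such that $X$ acts trivially on $F/W$. With $q=|W|^{-1}\sum_{f\in W}u_f$, the elements $b_gq$, $g\in X$, are central unitaries of $L(F)q\cong L(F/W)$. The image of $X\cap F$ generates a central subgroup of $F/W$. Its trivial character defines a multiplicative functional on its reduced $C^*$-algebra. Extend this to a multiplicative functional on $\cZ(L(F/W))$, and then to a state on $L(F/W)$. Composing with $x\mapsto xq$, we get a state $\varepsilon_X$ on $L(F)$ with
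\[|\varepsilon_X(b_g)|=1\quad(g\in X),\qquad\varepsilon_X(u_f)=1\quad(f\in X\cap F).\]

Let $\varepsilon$ be a weak$^*$ cluster point of these states as $X$ increases to $N$. Then $|\varepsilon(b_g)|=1$ for all $g$, so the $b_g$ lie in the multiplicative domain of $\varepsilon$. Hence $\beta(g)=\overline{\varepsilon(b_g)}\,b_g$ is a homomorphism with $\beta(f)=u_f$ for $f\in F$. It is equivariant up to scalars by Lemma \ref{lem: splitting}, and the unitaries $u_g\beta(g)^*$ generate $P$. As above, $P\cong L(N/F)$, so $N/F$ is ICC.
\end{proof}

\subsection{Rigidity without a character hypothesis}

\begin{proposition}\label{prop: large}
Let $P\neq\C$ be a $G$-invariant subfactor, with $N$ and $F$ as before. Then $N_0=[N,C_N(F)]$ is a non-trivial normal subgroup of $G$ with $L(N_0)\subseteq P$ and $N_0\cap F=\{e\}$. If $G$ is torsion-free, then $F$ is the center of $N$, and so $L([N,N])\subseteq P\subseteq L(N)$.
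\end{proposition}
\begin{proof}
Write $P=P_\beta$. For $g\in C_N(F)$, the unitary $\beta(g)$ is central in $L(F)$. So $\beta$ is trivial on $N_0$, which gives $L(N_0)\subseteq P$ and $N_0\cap F=\{e\}$.

We claim that $N/C_N(F)$ is an FC-group. The class sums of $F$ lie in $\cZ(L(F))=\cZ(L(N))$, so every normal subgroup of $F$ is normal in $N$. Let $g\in N$. By Proposition \ref{prop: FC}(3), $g$ acts trivially on a finite index normal subgroup $F_0$ of $F$, and also on $F/W$ for a finite normal subgroup $W$. Every $N$-conjugate of $g$ has the same two properties. Only finitely many automorphisms of $F$ have them, since such an automorphism is determined on a transversal of $F_0$, with at most $|W|$ choices at each point. This proves the claim.

If $N_0$ were trivial, then $C_N(F)$ would be central in $N$, hence contained in $F$. Then $N/F$ would be both FC and ICC, so trivial, contrary to $P\neq\C$.

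Finally, a torsion-free FC-group is abelian. In that case $L(F)$ is central in $P\ot L(F)$.
\end{proof}

\begin{theorem}\label{thm: rigidity}
Assume that every non-trivial normal FC-subgroup of $G$ intersects every non-trivial normal subgroup of $G$ non-trivially. Then every $G$-invariant subfactor of $L(G)$ comes from a normal subgroup.
\end{theorem}
\begin{proof}
For $P\neq\C$, Proposition \ref{prop: large} forces $F=\{e\}$. Then $P=L(N)$ by Theorem \ref{thm: main}.
\end{proof}

\subsection{Relative commutants and tensor decompositions}

\begin{theorem}\label{thm: commutant}
Let $G$ be a countable group.
\begin{enumerate}
\item If $P\subseteq L(G)$ is a $G$-invariant subfactor, then $P'\cap L(G)=L(H)$, where $H$ is the kernel of the action of $G$ on $P$.
\item If $L(G)=P_1\ot P_2$ for $G$-invariant subfactors $P_1,P_2$, then $G=G_1\times G_2$ with $P_i=L(G_i)$.
\end{enumerate}
\end{theorem}
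\begin{proof}
(1) Clearly $L(H)$ commutes with $P$. Conversely, let $y\in P'\cap L(G)$ and $g\in\supp(y)$. The element $v=E_P(yu_g^*)$ satisfies $\tau(v)\neq0$ and $xv=v\sigma_g(x)$ for all $x\in P$.

Write $P=P_\beta$ and $a_n=u_n\beta(n)^*$. These unitaries form an orthonormal family indexed by $N/F$, and $\sigma_g(a_n)\in\T a_{gng^{-1}}$. For all $n\in N$,
\begin{equation}\label{eq: trace}
\tau\big(v\,\sigma_g(a_n)^*a_n\big)=\tau(v).
\end{equation}
By Bessel's inequality, there are only finitely many cosets $n^{-1}gng^{-1}F$. So the automorphism $\alpha$ of $N/F$ induced by $g$ is trivial on a finite index normal subgroup. For each $x\in N/F$, the element $x^{-1}\alpha(x)$ centralizes that subgroup. Since $N/F$ is ICC, $\alpha=\id$. Thus $\sigma_g(a_n)\in\T a_n$, and \eqref{eq: trace} forces $\sigma_g(a_n)=a_n$. So $g\in H$.

(2) Each $P_i$ is the relative commutant of the other, so $P_i=L(G_i)$ by (1). The subgroups $G_1,G_2$ commute, intersect trivially and generate $G$.
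\end{proof}

\subsection{Examples}

\begin{example}\label{ex: wreath}
Let $G=\Z\wr\Z$, with base group $\Z[t,t^{-1}]$. The base is its own centralizer, so each non-trivial normal subgroup meets it in a non-zero ideal. Two such ideals intersect non-trivially, and Theorem \ref{thm: rigidity} applies.

On the other hand, for $j=1,2$ the function $\chi_j=\delta_0+\frac12(\delta_j+\delta_{-j})$ is positive definite on $\Z$. Put $\phi_j(x)=\prod_i\chi_j(x_i)$ for $x=(x_i)$ in the base, and $\phi_j=0$ elsewhere. These are non-regular characters of $G$ with $\phi_1\phi_2=\delta_e$. So $G$ is not covered by \cite[Theorem 3.3]{dj}.
\end{example}

\begin{example}\label{ex: exotic}
Let $\Lambda=\Z\wr\Z$, fix an epimorphism $\ell\colon\Lambda\to\Z$, and let $A$ be an infinite cyclic group. Then $G=(\Lambda\times A)\wr\Z$ is finitely generated, torsion-free, solvable and ICC. Put $N=\bigoplus_\Z(\Lambda\times A)$ and $F=\bigoplus_\Z A$. Every unitary $v\in L(A)$ gives a twisting datum
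\[\beta_v\big((\lambda_i,f_i)_i\big)=\bigotimes_iv^{\ell(\lambda_i)}u_{f_i}.\]
Since $P_{\beta_v}\cap L(F)=\C$, the subfactor $P_{\beta_v}$ determines $v$ up to a scalar. It comes from a subgroup only when $v$ has one-point support. So $L(G)$ has continuum many invariant subfactors that do not come from subgroups.
\end{example}

\section{Further questions}\label{sec: questions}

Our results do not classify invariant subalgebras with non-trivial center. For an abelian normal subgroup $A$, that problem already contains the classification of all measurable factors of the action of $G$ on $\widehat A$. One may hope for a description once the center is known.

\begin{question}
Let $P\subseteq L(G)$ be a $G$-invariant von Neumann subalgebra whose center is $L(A)$ for an abelian normal subgroup $A$. Is there a version of Theorem \ref{thm: classification} for the factors in the central decomposition of $P$?
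\end{question}

The proof of Lemma \ref{lem: norm} uses the trivial representation, which has no counterpart in the presence of a $2$-cocycle.

\begin{question}
What are the $G$-invariant subfactors of a twisted group von Neumann algebra of $G$?
\end{question}

\begin{thebibliography}{99}

\bibitem{ab} V. Alekseev and R. Brugger, \emph{A rigidity result for normalized subfactors}, J. Operator Theory \textbf{86} (2021), 3--15.

\bibitem{ad} T. Amrutam and A. Dudko, \emph{Relative invariant subalgebra rigidity for Thompson's group $F$}, arXiv:2606.01268.

\bibitem{adjs} T. Amrutam, A. Dudko, Y. Jiang and A. Skalski, \emph{Invariant subalgebras rigidity for von Neumann algebras of groups arising as certain semidirect products}, arXiv:2507.12824.

\bibitem{aghj} T. Amrutam, Y. Glasner, Y. Hartman and Y. Jiang, \emph{Invariant random maps and boomerang subalgebras of group von Neumann algebras}, arXiv:2610.41417.

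\bibitem{aho} T. Amrutam, Y. Hartman and H. Oppelmayer, \emph{On the amenable subalgebras of group von Neumann algebras}, J. Funct. Anal. \textbf{288} (2025), 110718.

\bibitem{aj} T. Amrutam and Y. Jiang, \emph{On invariant von Neumann subalgebras rigidity property}, J. Funct. Anal. \textbf{284} (2023), 109804.

\bibitem{akp} T. Amrutam, M. Klisse and M. Pagliero, \emph{Inner $C^*$-selfless groups}, arXiv:2610.40198.

\bibitem{aw} H. Araki and E. J. Woods, \emph{Complete Boolean algebras of type I factors}, Publ. Res. Inst. Math. Sci. \textbf{2} (1966), 157--242.

\bibitem{cd} I. Chifan and S. Das, \emph{Rigidity results for von Neumann algebras arising from mixing extensions of profinite actions of groups on probability spaces}, Math. Ann. \textbf{378} (2020), 907--950.

\bibitem{cds} I. Chifan, S. Das and B. Sun, \emph{Invariant subalgebras of von Neumann algebras arising from negatively curved groups}, J. Funct. Anal. \textbf{285} (2023), 110098.

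\bibitem{dj} A. Dudko and Y. Jiang, \emph{A character approach to the ISR property}, arXiv:2410.14517.

\bibitem{jli} Y. Jiang and H. Li, \emph{Classification of invariant subalgebras in a class of factors with property (T)}, arXiv:2601.06353.

\bibitem{jliu} Y. Jiang and R. Liu, \emph{On invariant subalgebras when the ISR property fails}, J. Operator Theory \textbf{95} (2026), 103--117.

\bibitem{jz} Y. Jiang and X. Zhou, \emph{An example of an infinite amenable group with the ISR property}, Math. Z. \textbf{307} (2024), Paper No. 23.

\bibitem{kp} M. Kalantar and N. Panagopoulos, \emph{On invariant subalgebras of group and von Neumann algebras}, Ergodic Theory Dynam. Systems \textbf{43} (2023), 3341--3353.

\bibitem{ok} A. Okounkov, \emph{On the representations of the infinite symmetric group}, Zap. Nauchn. Sem. POMI \textbf{240} (1997), 166--228.

\bibitem{pp} M. Pimsner and S. Popa, \emph{Entropy and index for subfactors}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986), 57--106.

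\bibitem{rob} D. J. S. Robinson, \emph{A course in the theory of groups}, 2nd ed., Graduate Texts in Mathematics, vol. 80, Springer, 1996.

\end{thebibliography}

\end{document}
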